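\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[height=22cm,width=16.5cm,hmarginratio={1:1}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\E}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\bar{\mathcal F}}
\newcommand{\sL}{\mathscr L}
\newcommand{\bs}{\mathbf s}
\newcommand{\bq}{\mathbf q}
\newcommand{\bff}{\mathbf f}
\newcommand{\bx}{\mathbf x}
\newcommand{\vac}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
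\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Virasoro constraints without classification]
{Virasoro constraints for Cohomological Field Theory without the classification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Zhang proved that the ancestor Virasoro constraints of a homogeneous
Cohomological Field Theory (CohFT) hold in genus 0, reduce to an explicit equation in
genus 1, and hold in all genera if the theory is semisimple. We give a simpler proof
of this theorem and of its descendent version.

Our proof of the semisimple case does not use Teleman's classification, Harer
stability or the Madsen--Weiss theorem. It rests on a short argument with modified
diagonals on powers of the universal curve. The statements in genus 0 and genus 1
follow from one commutator and a dimension count.
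\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Virasoro conjecture of Eguchi--Hori--Xiong and Katz \cite{EHX97} says that the
generating series of Gromov--Witten invariants is killed by half of a Virasoro algebra
of differential operators. When the target is a point, it is a form \cite{DVV91} of the
Witten--Kontsevich theorem \cite{Wit91,Kon92}. The genus-0 part is a theorem of
Liu--Tian \cite{LT98}, and the genus-1 part was analysed by Dubrovin--Zhang \cite{DZ99}
and Liu \cite{Liu01}. For semisimple theories, Givental \cite{Giv01} derived the
constraints from his formula for the higher genus potential, and Teleman \cite{Tel12}
proved that formula by classifying semisimple CohFTs. The classification depends on
Harer stability \cite{Har85} and on the Madsen--Weiss theorem \cite{MW07}. For
non-semisimple targets, see \cite{OP06} and the recent preprints \cite{GZZ26,Ope26}.

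Guo and Zhang \cite{GZ25} extended the conjecture to the ancestor potential of a
homogeneous CohFT whose unit need not be flat. We reprove their main results with two
simplifications.
\begin{enumerate}
\item \textbf{The semisimple case without classification.} To our knowledge, all
earlier proofs for general semisimple CohFTs go through Teleman's theorem. We replace it
by Proposition~\ref{prop:key}, which works in one genus at a time and uses little more
than the connectedness of stable curves.
\item \textbf{Low genus without induction.} We show that each constraint can be tested
on the locus with no primary insertions. There the genus-0 constraint is trivial, and
the genus-1 constraint is the derivative of a determinant.
\end{enumerate}

\subsection{Ancestor Virasoro conjecture}
We use the following notation, which is explained in \S\ref{sec:cohft}.
\begin{itemize}
\item $(H,\eta)$ is the state space, with dual bases $\{\phi_a\}$ and $\{\phi^a\}$.
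The quantum product at $\tau$ is $*$, its unit is $\one$, and $C_x$ is the operator $x*$.
\item $E$ is the Euler field, $\E=C_E$, $\mu$ is the grading operator and $\delta$ is the
conformal dimension. We put $\kappa=(\delta-3)/2$.
\item $\vac\in H[[z]]$ is the vacuum vector, and $\cA$ is the total ancestor potential,
a series in $\hbar$ and $\bs=\sum s_k^a\phi_az^k$.
\item $\omega(f,g)=\Res\eta(f(-z),g(z))\,dz$. For $w=\sum w_k^a\phi_az^k$ we put
$\dd_w=\sum_{k\ge0,\,a}w^a_k\,\pd/\pd s_k^a$.
\end{itemize}
An operator $A$ that is skew for $\omega$ has the quantization
\[
Q(A)=\frac{\omega(\bs,A\bs)}{2\hbar^2}+\dd_{A\bs}
+\frac{\hbar^2}{2}\sum_{k\ge0,\,a}\dd_{\phi_az^k}\,\dd_{A\phi^a(-z)^{-k-1}} .
\]
This is $-\widehat A$ in Givental's notation.

\begin{definition}[\cite{GZ25}]
Let $D=\E+(\mu+\frac32)z+z^2\pd_z$ and $A_m=D^{m+1}z^{-1}$. For $m\ge-1$, set
\[
L^\tau_m=Q(A_m)-\dd_{D^{m+1}\vac}+c_m,\qquad
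c_m=-\frac14\sum_{i+j=m}\str\big(\E^i(\mu+\tfrac12)\E^j(\mu-\tfrac12)\big).
\]
Write $(L^\tau_m\cA)/\cA=\sum_g\hbar^{2g-2}\sL^\tau_{g,m}$. The \emph{genus-$g$
$L^\tau_m$-constraint} is the identity $\sL^\tau_{g,m}=0$ in $\tau$ and $\bs$.
\end{definition}

The following is the main theorem of \cite{GZ25}.

\begin{mainthm}\label{thm:anc}
Let $\Omega$ be a homogeneous CohFT.
\begin{enumerate}
\item The genus-0 $L_m^\tau$-constraint holds for every $m\ge-1$.
\item For $m\geq0$, the genus-1 $L^\tau_m$-constraint is equivalent to
\begin{equation}\label{eq:g1}
\la E^{m+1}\ra_{1,1}=-\frac14\sum_{i+j=m}\str(\E^i\mu\E^j\mu)
-\frac1{24}\sum_{i+j=m}\str C_{\E^i\mu\E^j\one}
+\frac1{24}\str C_{\E^m(\mu+\delta/2)\one}.
\end{equation}
\item If $\Omega$ is semisimple, then $L^\tau_m\cA=0$ for every $m\ge-1$.
\end{enumerate}
\end{mainthm}

\begin{remark}
We do not assume the vacuum axiom. The vector $\vac$ is defined by a differential
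equation, and it is the vacuum whenever a vacuum exists (Lemma~\ref{lem:vac}).
\end{remark}

\subsection{Generalized Virasoro conjecture}
A homogeneous calibration $(S,\nu)$ determines a total descendent potential $\cD$ and
operators $L_m$, which we recall in \S\ref{sec:des}. The \emph{Virasoro index} $m_\nu$
and the constant $c_\nu$ are defined in two cases. If $\nu$ is a polynomial in $z$, then
$m_\nu=-1$ and $c_\nu=0$. If it is not, and $\kappa\in\mathbb Z_{\ge0}$, then
\[
m_\nu=\kappa,\qquad c_\nu=\tfrac12(-1)^\kappa(\kappa!)^2\,[z^{1-\delta}]\,\eta(E,\nu).
\]
The generalized constraints of \cite{GZ25} read
$(L_m+\delta_{m,2m_\nu}c_\nu\hbar^{-2})\cD=0$ for $m\ge m_\nu$.

\begin{mainthm}\label{thm:des}
Consider a homogeneous CohFT with a homogeneous calibration that has a Virasoro index.
\begin{enumerate}
\item The generalized constraints hold in genus 0.
\item For $m\ge\max(m_\nu,0)$, the genus-1 $L_m$-constraint is equivalent to \eqref{eq:g1}.
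\item If the theory is semisimple, the generalized constraints hold in all genera.
\end{enumerate}
\end{mainthm}

\subsection{Ingredients and earlier work}
No result of \cite{GZ25} is used. Besides standard facts about $\psi$-classes and
quantization, we quote four results.
\begin{itemize}
\item The Witten--Kontsevich theorem, which is the case of a point.
\item The construction of Givental's action on CohFTs. We do not use its transitivity.
\item Keel's theorem that closed strata span $H_*(\Mbar_{0,n})$ \cite{Kee92}.
\item Deligne's degeneration theorem for smooth proper hypercoverings \cite{Del74}.
\end{itemize}

Several ideas are borrowed. Conjugating the operators by $R$ and $S$ is Givental's
method \cite{Giv01}, used also in \cite{Mil14,Ale22,GZ25}. Fixing constants by the
commutation relations is familiar from \cite{Giv01,CGT15}. Proposition~\ref{prop:flat}
is an operator form of the induction in \cite[Appendix B]{GZ25}, and the genus-1
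determinant goes back to Dijkgraaf--Witten \cite{DW90}. Step~3 of \S\ref{sec:ss} is a
WDVV reconstruction in the manner of \cite{KM94,Dub96}. Modified diagonals were
introduced by Gross--Schoen \cite{GS95}; see \cite{OG14} for higher powers. The closest
precedent for our strategy is the work of Faber--Shadrin--Zvonkine \cite{FSZ10}, who
passed from genus 0 to all genera in the $r$-spin case by tautological relations. We
have not found Proposition~\ref{prop:key} in the literature.

\subsection{Plan of the paper}
In \S\ref{sec:cohft} we set up CohFTs and their Virasoro operators. The geometric input
is proved in \S\ref{sec:key}, and both theorems are proved in \S\ref{sec:proofs}.

\section{CohFT and its Virasoro operators}\label{sec:cohft}

In this section we fix the definitions, construct the vacuum vector and compute one
commutator. Signs caused by odd classes follow the Koszul rule and are suppressed;
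their only effect is to turn traces into supertraces.

\subsection{Cohomological field theory}
A CohFT over a $\mathbb C$-algebra $\mathbb A$ is a family of $S_n$-equivariant maps
$\Omega_{g,n}:H^{\otimes n}\to\mathbb A\otimes H^*(\Mbar_{g,n},\mathbb Q)$, for
$2g-2+n>0$. The pull-back of $\Omega$ by a gluing map is required to be the contraction
of the classes on the factors with $\sum\phi_a\otimes\phi^a$ at each node. The product
is defined by $\eta(a*b,c)=\Omega_{0,3}(a,b,c)$. With
$\psi^{\mathbf k}=\prod\psi_i^{k_i}$, we put
\begin{gather*}
\la v_1\psi^{k_1},\dots,v_n\psi^{k_n}\ra_{g,n}
=\int_{\Mbar_{g,n}}\psi^{\mathbf k}\,\Omega_{g,n}(v_1,\dots,v_n),\\
\cF_g=\sum_n\frac1{n!}\la\bs(\psi),\dots,\bs(\psi)\ra_{g,n},\qquad
\cA=\exp\sum_g\hbar^{2g-2}\cF_g .
\end{gather*}
Unstable correlators, and correlators with a negative power of $\psi$, are zero.

Let $\pi:\Mbar_{g,n+1}\to\Mbar_{g,n}$ be the forgetful map and $\Delta_i$ the image of
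its $i$-th section. The comparison formula
$\psi^{\mathbf k}=\pi^*\psi^{\mathbf k}+\sum_{k_i>0}\Delta_i\,\pi^*(\psi^{\mathbf k}/\psi_i)$
and the gluing axiom give
\begin{equation}\label{eq:push}
\int\psi^{\mathbf k}\,\pi_*\Omega_{g,n+1}(v_1,\dots,v_n,x)
=\la v_1\psi^{k_1},\dots,v_n\psi^{k_n},x\ra_{g,n+1}
-\sum_i\la\dots,x*v_i\,\psi^{k_i-1},\dots\ra_{g,n}.
\end{equation}

The shifted theory $\Omega^\tau$ is the CohFT over $\mathbb A[[\tau]]$ determined by
$\Omega^0=\Omega$ and $\pd_x\Omega^\tau_{g,n}(-)=\pi_*\Omega^\tau_{g,n+1}(-,x)$; see
\cite[\S1]{PPZ15}. Here $\pd_x$ is the derivative in $\tau$ along a vector field $x$.
From now on $\Omega$, $*$ and $\cA$ refer to the shifted theory. As in \cite{GZ25}, the
product $*$ is assumed to have a unit $\one$. Summing \eqref{eq:push} gives
\begin{equation}\label{eq:flatA}
\widehat\nabla_x\cA=-\la x\ra_{1,1}\,\cA,\qquad
\widehat\nabla_x:=\pd_x-\dd_x+Q(z^{-1}C_x).
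\end{equation}
The $\hbar^{-2}$ term of $Q(z^{-1}C_x)$ and the scalar $\la x\ra_{1,1}$ account for the
unstable cases $(0,2)$ and $(1,0)$.

We call $\Omega$ \emph{semisimple} if $\mathbb A$ is a domain and $*$ is semisimple over
an algebraic closure $\mathbb K$ of the fraction field of $\mathbb A[[\tau]]$. In
particular, semisimplicity at $\tau=0$ suffices. In this case $H$ is even and we work
over $\mathbb K$, to which the derivations $\pd_x$ extend.

\subsection{Homogeneity and the vacuum vector}
The theory is \emph{homogeneous} if there are a constant $\delta$, a constant
$\eta$-skew operator $\mu$ and a vector field $E$ with $\pd_xE=(1-\frac\delta2-\mu)x$,
such that for constant $v_i$
\begin{equation}\label{eq:hom}
(\pd_E+\deg)\,\Omega_{g,n}(v_1,\dots,v_n)=(g-1)\delta\,\Omega_{g,n}(v_1,\dots,v_n)
+\sum_i\Omega_{g,n}(\dots,(\mu+\tfrac\delta2)v_i,\dots).
\end{equation}
Here $\deg$ is the complex cohomological degree.

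The tensor $(\pd_xC)_y$ is symmetric in $x$ and $y$, since it is given by
$\int\Omega_{0,4}$. Hence the connection $\nabla_x=\pd_x-z^{-1}C_x$ is flat.
For $(g,n)=(0,3)$, equation \eqref{eq:hom} reads
$(\pd_EC)_x=C_{(\mu+\delta/2)x}+[C_x,\mu]$. Adding $C_{\pd_xE}$, we get
\begin{equation}\label{eq:dE}
\pd_x\E=C_x+[C_x,\mu],\qquad\text{equivalently}\qquad[\nabla_x,D]=0.
\end{equation}

\begin{lemma}\label{lem:vac}
There is a unique $\vac=\sum\vac_kz^k\in H[[z]]$ with $\nabla_x\vac=-z^{-1}x$ for all
$x$. It satisfies $(D+\kappa z)\vac=E$. In particular,
\begin{equation}\label{eq:v1}
\vac_0=\one,\qquad\pd_x\one=x*\vac_1,\qquad\E\vac_1=-(\mu+\tfrac\delta2)\one.
\end{equation}
If $\vac'\in H[[z]]$ satisfies the vacuum axiom
$\pi^*\Omega_{g,n}(-)=\Omega_{g,n+1}(-,\vac'(\psi_{n+1}))$, then $\vac'=\vac$.
\end{lemma}

\begin{proof}
The operator $z\nabla_\one=z\pd_\one-1$ is invertible on $H[[z]]$. So flat elements of
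$H[[z]]$ vanish, which gives uniqueness, and we may define $\vac$ by
$z\nabla_\one\vac=-\one$. Put $w_x=z\nabla_x\vac+x$. Then $w_\one=0$, and
$\nabla_xw_y=\nabla_yw_x$ for constant $x,y$. If $w\neq0$, its lowest coefficient
$w^\circ$ in $z$ satisfies $x*w^\circ_y=y*w^\circ_x$. Taking $x=\one$ gives $w^\circ=0$,
a contradiction. Next, by \eqref{eq:dE},
\[
\nabla_x(D+\kappa z)\vac=-(D+\kappa z)z^{-1}x=\nabla_xE.
\]
Thus $(D+\kappa z)\vac-E$ is flat, hence zero.

The axiom for $(g,n)=(0,3)$ gives $\vac'_0=\one$. It also shows that
$\la\vac'(\psi),v_1,\dots,v_n\ra_{0,n+1}$ is zero for $n\ge3$; for $n=2$ this correlator
is $\eta(v_1,v_2)$. Differentiating with \eqref{eq:push}, we see that
$w=\nabla_x\vac'+z^{-1}x\in H[[z]]$ satisfies $\la w(\psi),v_1,\dots,v_n\ra_{0,n+1}=0$
for all $n\ge2$. If $w=w_kz^k+O(z^{k+1})$, take $n=k+2$ and $v_2=\dots=v_n=\one$ to get
$\eta(w_k,v_1)=0$. Hence $w=0$.
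\end{proof}

\subsection{Quantization}
A \emph{scalar} is a quantity independent of $\bs$ and $\hbar$, and $\equiv$ means
equality up to an additive scalar. The operator $Q(A)$ is the normal ordering of
$\omega(\bff,A\bff)/2\hbar^2$, where
$\bff=\bs+\hbar^2\sum\phi^a(-z)^{-k-1}\dd_{\phi_az^k}$. The Heisenberg relations give
the usual rules \cite{Giv01}
\begin{equation}\label{eq:rules}
[Q(A),\bff]=A\bff,\qquad[Q(A),Q(B)]\equiv-Q([A,B]).
\end{equation}
Let $Q_\vac(A)$ be the result of substituting $\bq=\bs-z\vac$ for $\bs$ in $Q(A)$. If
$A$ lowers the order in $z$ by at most one, then $Q_\vac(A)=Q(A)-\dd_{Az\vac}$.

The operators $z$, $z^{-1}$ and $A_0$ are skew for $\omega$, hence so is
$A_m=A_0(zA_0)^m$. We have
\begin{equation}\label{eq:inq}
L^\tau_m=Q_\vac(A_m)+c_m,\qquad\widehat\nabla_x=\pd^{\bq}_x+Q_\vac(z^{-1}C_x),
\end{equation}
where $\pd_x^{\bq}=\pd_x+\dd_{z\pd_x\vac}$ is the derivative in $\tau$ at fixed $\bq$.

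\begin{lemma}\label{lem:comm}
$[L^\tau_{-1},L^\tau_{m+1}]=-(m+2)L^\tau_m$ for all $m\ge-1$.
\end{lemma}

\begin{proof}
Since $[z^{-1},D]=1$, we have $[A_{-1},A_{m+1}]=(m+2)A_m$. The scalar in
\eqref{eq:rules} comes from contracting $\eta(s_0,s_0)/2\hbar^2$ with the second order
part of $Q(A_{m+1})$. It equals $\frac12\str K$, where
\[
K=[z^0]\,D^{m+2}z^{-2}=\sum_{i+j+l=m}\E^i(\mu+\tfrac12)\E^j(\mu-\tfrac12)\E^l .
\]
The number $t_{ij}=\str(\E^i(\mu+\frac12)\E^j(\mu-\frac12))
=\str(\E^i\mu\E^j\mu)-\frac14\str\E^{i+j}$ is symmetric in $i,j$. Therefore
$\frac12\str K=\frac12\sum_{i+j=m}(i+1)t_{ij}=\frac{m+2}4\sum_{i+j=m}t_{ij}=-(m+2)c_m$.
\end{proof}

Commutators do not see scalars, so this lemma will let us ignore scalars in all later
conjugations.

\subsection{Two quoted results}\label{sec:quoted}
Let $R\in1+z\End(H)[[z]]$ satisfy $R^*(-z)R(z)=1$, and let $T\in z^2H[[z]]$. For any
CohFT $\Omega$, Givental's action produces CohFTs $R^{-1}\Omega$ and $T\Omega$. They have
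the same degree-0 part as $\Omega$, and their potentials are $e^{Q(\log R)}\cA$ and
$e^{\dd_T}\cA$. See \cite[\S2]{PPZ15} for the classes and \cite{Giv01,Sha09} for the
potentials.

There is no convergence issue. Give $s^a_k$ weight $1-k$ and $\hbar^2$ weight $3$. All
monomials of $\cA$ have weight $\geq0$, our operators act on series whose weights are
bounded below, and $Q(\log R)$ and $\dd_T$ raise the weight.

The Witten--Kontsevich theorem \cite{Wit91,Kon92,DVV91} says that the potential of the
rank one theory $\Omega_{g,n}=1$ is killed by the operators $L^\tau_m$ with
$\E=\mu=0$ and $\vac=\one$. So it is an eigenvector of
$Q_\one\big((\frac32z+z^2\pd_z)^jz^{-1}\big)$ for every $j\ge0$.

\section{CohFT with topological genus-0 part}\label{sec:key}

In this section we prove the statement that replaces Teleman's theorem. It assumes
neither homogeneity nor semisimplicity.

\begin{proposition}\label{prop:key}
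Let $\Theta$ be a CohFT whose genus-0 classes all have degree $0$, and let $e$ be an
idempotent of its product. Then, for $n\ge1$ and $2g-2+n>0$,
\[
\Theta_{g,n+1}(v_1,\dots,v_n,e)=\pi^*\Theta_{g,n}(e*v_1,v_2,\dots,v_n).
\]
\end{proposition}

Cohomology has rational coefficients, so a moduli stack and its coarse space have the
same cohomology. Put $B=\Mbar_{g,n}$. Let $\pi:\cC=\Mbar_{g,n+1}\to B$ be the universal
curve, and let $\sigma$ be the section given by the first marking. Fix an \emph{odd}
integer $k>2\dim\cC$, and let $Y$ be the $k$-th fibre power of $\cC$ over $B$.

\subsection{Modified diagonals}
For $I\subset[k]=\{1,\dots,k\}$, define $\iota_I:\cC\to Y$ as follows. The $i$-th
coordinate of $\iota_I(x)$ is $x$ if $i\in I$, and $\sigma\pi(x)$ otherwise.

\begin{lemma}\label{lem:diag}
$\sum_I(-1)^{|I|}\iota_I^*=0$ on $H^*(Y)$.
\end{lemma}

\begin{proof}
In degrees $\ge k$ the cohomology of $\cC$ vanishes, so consider degrees $<k$. Let
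$p_i:Y\to Y$ replace the $i$-th coordinate by the first marking. The $p_i$ are commuting
idempotent maps over $B$. So $\Pi=\prod_i(1-p_i^*)$ is a projector, and the sum in the
lemma is $\pm\iota_{[k]}^*\Pi$.

On the cohomology of a fibre $\Sigma^k$ of $Y\to B$, the image of $\Pi$ is
$\widetilde H^*(\Sigma)^{\otimes k}$. This vanishes in degrees $<k$, because $\Sigma$ is
connected. Thus $\Pi$ acts by zero on the terms $E_2^{p,q}$ with $q<k$ of the Leray
spectral sequence of $Y\to B$. It is therefore nilpotent on $H^{<k}(Y)$, and a nilpotent
projector is zero.
\end{proof}

\subsection{Descent to the fibre power}
The next lemma is a standard consequence of Hodge theory.

\begin{lemma}\label{lem:descent}
Let $f:X\to Y$ and $W\to X\times_YX$ be surjective morphisms of complete complex
varieties, where $X$ has quotient singularities. If the two pull-backs of
$\theta\in H^*(X)$ to $W$ agree, then $\theta\in f^*H^*(Y)$.
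\end{lemma}

\begin{proof}
By Poincar\'e duality, pull-back along a proper surjection onto a complete variety with
quotient singularities is injective. Choose a hypercovering $X_\bullet\to Y$ by smooth
complete varieties, with $X_0$ a resolution of $X$. By \cite[\S\S6.2, 8.1]{Del74}, the
spectral sequence $E_1^{p,q}=H^q(X_p)\Rightarrow H^{p+q}(Y)$ degenerates at $E_2$.

The class $d_1(\theta|_{X_0})\in H^*(X_1)$ vanishes on $X_1\times_{X\times_YX}W$, so it
is zero. Hence $\theta|_{X_0}$ comes from $Y$. Finally, $H^*(X)\to H^*(X_0)$ is
injective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $X=\Mbar_{g,n+k}$, and call the last $k$ markings \emph{extra}. Let $f:X\to Y$ be
the surjection whose $i$-th coordinate forgets all extra markings but the $i$-th. We
first show that
\[
\theta=\Theta_{g,n+k}(v_1,\dots,v_n,e,\dots,e)
\]
is of the form $f^*\bar\theta$.

A point of $Y$ is a stable $n$-pointed curve $\Sigma$ with $k$ further points. These may
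coincide with each other, with markings or with nodes. The points of $X$ above it are
obtained by inserting a stable genus-0 curve at each place where a coincidence occurs.
This curve carries the markings located there and is attached to the one or two branches
of $\Sigma$.

Each of the finitely many combinatorial types thus gives a gluing map
$\xi:Z\times P\to X$. Here $Z$ is the product of the compactified moduli spaces of the
pointed components of the normalization of $\Sigma$, and $P$ is the product of the
spaces $\Mbar_{0,r}$ of inserted curves. Every fibre of $f$ is of the form
$\xi(\{\mathrm{pt}\}\times P)$. Moreover $f\xi$ factors through $Z$: once all extra
markings but one are forgotten, an inserted curve has at most three special points.

So the disjoint union $W$ of the spaces $Z\times P\times P$ surjects onto $X\times_YX$.
By the gluing axiom and the hypothesis on genus 0, the class $\xi^*\theta$ is pulled
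back from $Z$. The two pull-backs of $\theta$ to $W$ therefore agree.
Lemma~\ref{lem:descent}, applied to the coarse spaces, gives $\theta=f^*\bar\theta$.

Each $\iota_I$ lifts to a map $\cC\to X$. At the marking $n+1$, attach a fixed rational
tail carrying the extra markings in $I$. (If $|I|=1$, just relabel this marking; if
$I=\emptyset$, forget it.) If $I\neq[k]$, attach at the marking $1$ a fixed rational tail
carrying $1$ and the other extra markings. Since $e*e=e$, the gluing axiom gives
\[
\iota_I^*\bar\theta=
\begin{cases}
\pi^*\Theta_{g,n}(e*v_1,v_2,\dots,v_n),&I=\emptyset,\\
\Theta_{g,n+1}(e*v_1,v_2,\dots,v_n,e),&\emptyset\ne I\ne[k],\\
\Theta_{g,n+1}(v_1,v_2,\dots,v_n,e),&I=[k].
\end{cases}
\]
Substitute this in Lemma~\ref{lem:diag}. As $k$ is odd, the terms of the middle kind
cancel in complementary pairs. The two remaining terms give the proposition.
\end{proof}

\section{Proofs of the Virasoro constraints}\label{sec:proofs}

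In this section we prove Theorem~\ref{thm:anc}, first in low genus and then in the
semisimple case, and deduce Theorem~\ref{thm:des}.

\subsection{Ancestor constraints I: genus 0 and genus 1}

\begin{proposition}\label{prop:flat}
For all $g$ and $m$, if $\sL^\tau_{g,m}$ vanishes on $s_0=0$, then it vanishes.
\end{proposition}

\begin{proof}
By \eqref{eq:inq}, \eqref{eq:rules} and \eqref{eq:dE}, we have
$[\widehat\nabla_x,L^\tau_m]\equiv Q_\vac([\nabla_x,A_m])=0$ for every $m$. By the Jacobi
identity, $\widehat\nabla_x$ then commutes with $[L^\tau_{-1},L^\tau_{m+1}]$, hence with
$L^\tau_m$ by Lemma~\ref{lem:comm}. So $L^\tau_m\cA$ and $\cA$ solve the same first
order equation \eqref{eq:flatA}, and its vector field kills their quotient:
\[
\dd_x\sL^\tau_{g,m}=(\pd_x+\dd_{z^{-1}C_x\bs})\,\sL^\tau_{g,m}.
\]
The operator on the right preserves the degree in $\bs$, while $\dd_x$ lowers it. Hence
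the part of $\sL^\tau_{g,m}$ of lowest degree in $\bs$ is independent of $s_0$. If
$\sL^\tau_{g,m}$ vanishes on $s_0=0$, that part is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anc}\,(1)]
Since $\dim\Mbar_{0,n}=n-3$, the series $\cF_0$ vanishes to order three along $s_0=0$.
Every term of $\sL^\tau_{0,m}$ is either $\frac12\eta(s_0,\E^{m+1}s_0)$ or a multiple of
a first derivative of $\cF_0$. So Proposition~\ref{prop:flat} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anc}\,(2)]
Since $\dim\Mbar_{1,n}=n$, the only correlators that contribute to $\cF_1$ on $s_0=0$ are
$\la v_1\psi,\dots,v_n\psi\ra_{1,n}=\frac{(n-1)!}{24}\str C_{v_1*\dots*v_n}$. Hence
\[
\cF_1|_{s_0=0}=-\tfrac1{24}\str\log C_y,\qquad y=\one-s_1=-q_1 .
\]
Put $V=E^{m+1}$, $M=\sum_{i+j=m}\E^i\mu\E^j$ and $A'=A_m-z^{-1}C_V$. By \eqref{eq:flatA}
and \eqref{eq:inq},
\[
L^\tau_m\cA=\big(Q_\vac(A')-\pd_V^{\bq}+c_m-\la V\ra_{1,1}\big)\cA .
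\]
The operator $A'$ does not lower the order in $z$. So $\dd_{A'\bq}$ is tangent to
$s_0=0$, where it moves $y$ with velocity $(M+\frac32(m+1)\E^m)y$. The second order part
of $Q_\vac(A')$ contributes nothing in genus 1 on $s_0=0$, since the first and second
derivatives of $\cF_0$ vanish there. Thus
\begin{equation}\label{eq:restr}
\sL^\tau_{1,m}|_{s_0=0}=c_m-\la V\ra_{1,1}-\tfrac{m+1}{16}\str\E^m
+\tfrac1{24}\str\Big(C_y^{-1}\big((\pd_VC)_y-C_{My}\big)\Big).
\end{equation}
From \eqref{eq:dE}, \eqref{eq:v1} and $V=\E^{m+1}\one$ we get
\begin{align*}
\pd_y(\E^{m+1})&=(m+1)\E^mC_y+[C_y,M],\\
\pd_yV&=(m+1)\E^my-My+y*u,\qquad u:=M\one-\E^m(\mu+\tfrac\delta2)\one .
\end{align*}
Since $(\pd_VC)_y=(\pd_yC)_V=\pd_y(\E^{m+1})-C_{\pd_yV}$, it follows that
\[
(\pd_VC)_y-C_{My}=[C_y,M]-C_yC_u .
\]
The last term of \eqref{eq:restr} is therefore $-\frac1{24}\str C_u$. Also
$c_m-\frac{m+1}{16}\str\E^m=-\frac14\sum_{i+j=m}\str(\E^i\mu\E^j\mu)$. So
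\eqref{eq:restr} is the right side of \eqref{eq:g1} minus its left side, and
Proposition~\ref{prop:flat} finishes the proof.
\end{proof}

\subsection{Ancestor constraints II: the semisimple case}\label{sec:ss}
We use Givental's action to remove $\mu$ from $D$, and show that the resulting CohFT has
the correlators of a topological theory.

\begin{proof}[Proof of Theorem~\ref{thm:anc}\,(3)]
\emph{Step 1: the $R$-matrix.} Let $e_\alpha$ be the orthogonal basis of idempotents,
and write $\E e_\alpha=u_\alpha e_\alpha$. The diagonal entries of \eqref{eq:dE} give
$\pd_{e_\beta}u_\alpha=\delta_{\alpha\beta}$. So the $u_\alpha\in\mathbb K$ are distinct
and non-zero.

Put $D_0=\E+\frac32z+z^2\pd_z$. For $R=1+R_1z+\cdots$, the equation $DR=RD_0$ reads
\[
[R_{j+1},\E]=(\mu+j)R_j,\qquad j\geq0 .
\]
The skew operator $\mu$ has zero diagonal. The off-diagonal part of the $j$-th equation
determines the off-diagonal part of $R_{j+1}$. Its diagonal part is trivial for $j=0$,
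and for $j\ge1$ it determines the diagonal of $R_j$. So there is a unique solution.

Since $Dz^{-1}$ and $D_0z^{-1}$ are skew for $\omega$, the series $R^*(-z)R(z)$ commutes
with $D_0$. It thus solves the same equations with $\mu=0$, and so equals $1$.

\smallskip
\emph{Step 2: the normalized theory.} Let $T=z(R^{-1}\vac-\one)$ and
$\Theta=T(R^{-1}\Omega)$. By \S\ref{sec:quoted}, $\Theta$ is a CohFT with product $*$
and potential $U\cA$, where $U=e^{\dd_T}e^{Q(\log R)}$. Put
$N_\vac=\dd_{\bs-z\vac}+\hbar\pd_\hbar$. Conjugation by $e^{Q(\log R)}$ sends $Q(A)$ to
$Q(R^{-1}AR)$ up to a scalar, sends $\dd_w$ to $\dd_{R^{-1}w}$ for $w\in H[[z]]$, and
fixes $\dd_{\bs}+\hbar\pd_\hbar$. Conjugation by $e^{\dd_T}$ replaces $\bs$ by $\bs+T$.
Hence
\begin{equation}\label{eq:conj}
UL^\tau_mU^{-1}\equiv Q_\one(D_0^{m+1}z^{-1}),\qquad UN_\vac U^{-1}=N_\one .
\end{equation}

Integrating \eqref{eq:hom} against $\psi$-classes gives
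$\pd_E\cA=(\kappa\hbar\pd_\hbar+\dd_{(\mu+\delta/2-1+z\pd_z)\bs})\cA$. Substitute this in
\eqref{eq:flatA} with $x=E$, and use $E=(D+\kappa z)\vac$. We find that $\cA$ is an
eigenvector of $L^\tau_0+\kappa N_\vac$. By \eqref{eq:conj}, $U\cA$ is an eigenvector of
\[
Q(z^{-1}\E)-\dd_E-\tfrac\delta2\,\dd_{z\one}+\dd_{(\delta/2-1+z\pd_z)\bs}
+\kappa\hbar\pd_\hbar .
\]
By \eqref{eq:push} and $\psi_{n+1}\Delta_i=0$, this says that for stable $(g,n)$ and all
$\mathbf k$,
\begin{multline}\label{eq:homTheta}
\int_{\Mbar_{g,n}}\psi^{\mathbf k}\Big(\deg\Theta_{g,n}(-)+\pi_*\Theta_{g,n+1}(-,E)\\
+\tfrac\delta2\big[\pi_*\big(\psi_{n+1}\Theta_{g,n+1}(-,\one)\big)
-(2g-2+n)\Theta_{g,n}(-)\big]\Big)=0 .
\end{multline}

\smallskip
\emph{Step 3: genus 0.} We claim that $\int\Theta_{0,n}=0$ for all $n\geq4$. Argue by
induction on $n$, and let $c=\int\Theta_{0,n}$, a symmetric $n$-linear form. By Keel's
theorem and the gluing axiom, $\Theta_{0,l}$ has degree $0$ for $l<n$, and
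$\Theta_{0,n}$ has components only in degree $0$ and in the top degree.

Apply \eqref{eq:homTheta} on $\Mbar_{0,n-1}$ with $\mathbf k=0$. The first term
vanishes. So does the square bracket, because
$\psi_n\Theta_{0,n}(-,\one)=\psi_n\pi^*\Theta_{0,n-1}(-)$. Hence $c(E,\dots)=0$.

In the WDVV equation on $\Mbar_{0,n+1}$, only the divisors with a three-pointed
component contribute, by induction. It reads
\[
c(E*a,b,d,\dots)+c(E,a,b*d,\dots)=c(E*b,a,d,\dots)+c(E,b,a*d,\dots).
\]
Thus $(u_\alpha-u_\beta)\,c(e_\alpha,e_\beta,\dots)=0$, and only the entries
$c(e_\alpha,\dots,e_\alpha)$ can be non-zero. But then
$u_\alpha c(e_\alpha,\dots,e_\alpha)=c(E,e_\alpha,\dots,e_\alpha)=0$. So $c=0$. This
proves the claim, and shows that all genus-0 classes of $\Theta$ have degree $0$.

\smallskip
\emph{Step 4: all genera.} Let $n\ge1$. By Proposition~\ref{prop:key} and linearity,
\[
\Theta_{g,n+1}(v_1,\dots,v_n,x)=\pi^*\Theta_{g,n}(x*v_1,v_2,\dots,v_n)
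\qquad\text{for all }x.
\]
Since $\pi_*1=0$ and $\pi_*\psi_{n+1}=2g-2+n$, equation \eqref{eq:homTheta} becomes
$\int\psi^{\mathbf k}\deg\Theta_{g,n}=0$. So only the degree-0 part of $\Theta$
contributes to correlators with insertions.

That part is a direct sum of rank one theories, with value
$\eta(e_\alpha,e_\alpha)^{1-g}$ on $(e_\alpha,\dots,e_\alpha)$. Hence, up to a factor
independent of $\bs$, the series $U\cA$ is a product of Witten--Kontsevich potentials,
with $\hbar^2$ replaced by $\hbar^2/\eta(e_\alpha,e_\alpha)$ in the $\alpha$-th factor.
On the $\alpha$-th summand, $D_0^{m+1}$ is a polynomial in $\frac32z+z^2\pd_z$. By the
Witten--Kontsevich theorem, $U\cA$ is an eigenvector of every $Q_\one(D_0^{m+1}z^{-1})$.

By \eqref{eq:conj}, $\cA$ is an eigenvector of every $L^\tau_m$. It is therefore killed
by their commutators, and Lemma~\ref{lem:comm} gives $L^\tau_m\cA=0$.
\end{proof}

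\begin{remark}
Step 4 also proves Givental's formula for $\cA$, up to a factor independent of $\bs$.
We do not recover Teleman's classification of non-homogeneous theories.
\end{remark}

\subsection{Generalized Virasoro constraints}\label{sec:des}
We first recall the definitions of \cite{GZ25}. A \emph{calibration} consists of
$S\in1+z^{-1}\End(H)[[z^{-1}]]$ and $\nu\in H((z^{-1}))$ such that
\[
S^*(-z)S(z)=1,\qquad\nabla_xS=0,\qquad\nabla_x\nu=-z^{-1}x.
\]
It is \emph{homogeneous} if $(D+\kappa z)\nu=E$ and $DS=SD_\rho$. Here $D_\rho$ is
obtained from $D$ by replacing $\E$ with a constant polynomial $\sum\rho_iz^{-i}$
satisfying $[\mu,\rho_i]=(i+1)\rho_i$.

Split $J=-zS^{-1}\nu$ into its polynomial part $J_+$ and its negative part $J_-$. In the
variable $\bx=\mathbf t-\tau$, and up to a factor independent of $\bx$,
\[
\cD=G\cA,\qquad G=e^{\omega(J_-,\bx)/\hbar^2}\,e^{Q(\log S)} .
\]
This is the Kontsevich--Manin type formula that defines $\cD$ in \cite{GZ25}. Indeed, by
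\cite[\S5]{Giv01}, the operator $e^{Q(\log S)}$ substitutes $\bs=[S\bx]_+$ and then
multiplies by the exponential of the quadratic form attached to $S$, divided by
$2\hbar^2$. Finally, put
\[
L_m^\circ=Q(D_\rho^{m+1}z^{-1})-\tfrac14\delta_{m,0}\str(\mu^2-\tfrac14).
\]
The operator $L_m$ is $L_m^\circ$ written in the variable $\tilde{\mathbf t}=\bx+J_+$.

\begin{lemma}\label{lem:nu}
For $m\ge m_\nu$, we have $D^{m+1}\nu=D^{m+1}\vac\in H[z]$ and
$\omega(z\nu,D^{m+1}\nu)=-2\delta_{m,2m_\nu}c_\nu$.
\end{lemma}

\begin{proof}
If $\nu$ is a polynomial, then $\nu=\vac$ by Lemma~\ref{lem:vac}, and the residue
vanishes. So let $m\geq m_\nu=\kappa\ge0$. Put $y=z^{-1}$, and let $\mathcal W$ be the
Weyl algebra with generators $y,D$ and relation $[y,D]=1$. We have
$D(z^\kappa\nu)=z^\kappa E=D(z^\kappa\vac)$. Since $D^{m+1}y^\kappa\in\mathcal WD$, the
first claim follows.

For the form $B(f,g)=\omega(zf,g)$, the operator $D$ is self-adjoint and $y$ is skew.
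With $w=z^\kappa\nu$ and $P=y^\kappa D^{m+1}y^\kappa$, the number to be computed is
$(-1)^\kappa B(w,Pw)$. As $P\in\mathcal WD$, it is a linear combination of monomials
$D^ay^bD$ with $0\le b\le2\kappa$ and $a=b+m-2\kappa\ge0$. A monomial with $a\ge1$
contributes $B(D^{a-1}z^\kappa E,z^{\kappa-b}E)$, which is the residue of a polynomial
and so vanishes.

There remains at most one term $c\,y^bD$, with $b=2\kappa-m$. Since $P\in D\mathcal W$
and $y^bD=Dy^b+by^{b-1}$, we get $c=0$ unless $m=2\kappa$. If $m=2\kappa$, represent $D$
by $-d/dy$ and apply $P$ to $\log y$. The monomials with $a\geq1$ kill this function,
and we find $c=(-1)^\kappa(\kappa!)^2$. The number is then
$(\kappa!)^2B(z^\kappa\nu,z^\kappa E)=-2c_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:des}]
The $L_m^\circ$ satisfy the relation of Lemma~\ref{lem:comm}, by the same proof. Indeed,
a word in $K$ containing some $\rho_i$ has positive $\operatorname{ad}\mu$-weight and so
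has zero supertrace, which reduces the computation to the case $\E=0$.

By \eqref{eq:rules}, $e^{-Q(\log S)}L_m^\circ\,e^{Q(\log S)}\equiv Q(A_m)+c_m$. Both
sides satisfy the relation of Lemma~\ref{lem:comm}, so they are equal.

Passing from $L_m^\circ$ to $L_m$ adds $J_+$ to $\bff$. Conjugation by the first factor
of $G$ adds $J_-$, and conjugation by the second replaces $\bff$ with $S^{-1}\bff$.
Since $SJ=-z\nu$, we obtain
\[
G^{-1}L_mG=Q(A_m)+c_m-\hbar^{-2}\omega(\bff,D^{m+1}\nu)
+\tfrac12\hbar^{-2}\omega(z\nu,D^{m+1}\nu).
\]
For $m\ge m_\nu$, Lemma~\ref{lem:nu} shows that this is
$L^\tau_m-\delta_{m,2m_\nu}c_\nu\hbar^{-2}$. Hence
\[
\frac{(L_m+\delta_{m,2m_\nu}c_\nu\hbar^{-2})\cD}{\cD}
=\frac{L_m^\tau\cA}{\cA}\bigg|_{\bs=[S\bx]_+}.
\]
The substitution is invertible and does not involve $\hbar$. So the two constraints are
equivalent in each genus, and Theorem~\ref{thm:des} follows from Theorem~\ref{thm:anc}.
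\end{proof}

\end{document}
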